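\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[parfill]{parskip}
\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rk}{Remark}

\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\H{{\mathbb H}}
\newcommand\Hh{\mathcal{H}}
\newcommand\PP{\mathcal{P}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\renewcommand\k{\mathfrak{k}}
\newcommand\lL{\mathfrak{l}}
\newcommand\q{\mathfrak{q}}
\newcommand\s{\mathfrak{s}}
\newcommand\uu{\mathfrak{u}}
\newcommand\su{\mathfrak{su}}
\renewcommand\sp{\mathfrak{sp}}
\newcommand\sym{\mathfrak{sym}}
\newcommand\ImH{\op{Im}\H}

\begin{document}

\title[The Gap for Quaternion Hermitian Structures]
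{The Symmetry Gap for Quaternion Hermitian Structures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kruglikov--Winther theorems on almost
quaternion-Hermitian manifolds of submaximal symmetry. It uses no classification of
simple Lie algebras, of their subalgebras or of symmetric spaces. In quaternionic
dimension $n>2$ all the models come from one formula, whose four parameters satisfy
two quadratic equations. We also find all homogeneous quotients of the models, which
adds some spaces to the list for automorphism groups.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

An \emph{almost quaternion-Hermitian manifold} $(M,g,Q)$ is a Riemannian manifold of
dimension $4n$ with a subbundle $Q\subset\op{End}(TM)$ that is locally spanned by
orthogonal almost complex structures $I$, $J$ and $IJ=-JI$. We write
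$\op{Aut}(M,g,Q)$ for its automorphism group and $\sym(M,g,Q)$ for the Lie algebra of
vector fields on $M$ preserving $g$ and $Q$. Throughout, $M$ is connected and $n>1$.
Metrics on symmetric spaces are allowed any constant scale.

Both symmetry dimensions are at most $D_n=2n^2+5n+3$, the value for $\H P^n$, $\H^n$
and $\H H^n$. Santana \cite{S} showed that there is a gap below $D_n$, and this was
extended to even Clifford structures in \cite{AHS}. Kruglikov and Winther \cite{KW}
found the next value,
 $$
d_2=15,\qquad d_n=2n^2+n+4\quad(n>2),
 $$
and the structures attaining it. Our purpose is to give a simpler proof of their
results. For $n>2$ we construct in Section~\ref{S3} a simply connected homogeneous
model $M_p$ for each point of
 $$
\PP=\{p=(a,b,\alpha,\gamma)\in\R^4:\ a\gamma=0,\ \alpha(a-2b)=0\}.
 $$
This set is a union of four planes, and it contains the line
$\ell=\R\cdot(2,1,1,0)$. We shall see that $M_0=\H^n$ and that the other points of
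$\ell$ give $\H H^n$. Table~\ref{T} divides $\PP\setminus\{0\}$ into the families
of \cite{KW}.

\begin{table}[h]
\centering
\begin{tabular}{l|l}
Model & Parameters\\ \hline
$\Hh_1^\pm$ & $\gamma=0,\ a=2b,\ \mp\alpha b>0$\\
$\Hh_2$ & $a=b=\gamma=0,\ \alpha\ne0$\\
$\Hh_3^\beta$ & $\alpha=\gamma=0,\ a\ne0,\ \beta=2b/a$\\
$\Hh_4$ & $a=\alpha=\gamma=0,\ b\ne0$\\
$\Hh_5^\beta$ & $a=\alpha=0,\ \gamma\ne0,\ \beta=b/\gamma$\\
$Q_{\H P^{n-1}}$ & $a=b=0,\ \alpha\gamma>0$\\
$Q_{\H H^{n-1}}$ & $a=b=0,\ \alpha\gamma<0$
\end{tabular}
\vskip8pt\caption{The models $M_p$ for $p\ne0$}\label{T}
\end{table}

\begin{theorem}\label{ThA}
If $\dim\sym(M,g,Q)<D_n$, then $\dim\sym(M,g,Q)\le d_n$. Suppose that equality holds.

For $n=2$, $M$ is locally isomorphic to one of the Wolf spaces
$SU(4)/S(U(2)\times U(2))$ and $SU(2,2)/S(U(2)\times U(2))$.

For $n>2$, either $M$ is locally isomorphic to $M_p$ with $p\in\PP\setminus\ell$, or
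$M$ is locally isomorphic to $\H^n$ and is not simply connected.

The two Wolf spaces and all $M_p$ with $p\notin\ell$ have symmetry dimension $d_n$.
They are mutually locally non-equivalent, except that $M_p\simeq M_{-p}$.
\end{theorem}

For simply connected $M$, or for germs of symmetries, this is
\cite[Theorem~1]{KW}. With globally defined vector fields the flat alternative has to
be included, since it occurs for $\H^n/\Z$.

To state the result for groups, put $Z_p=Z'\times Z''$, where $Z'=\R$ if $a=b=0$,
$Z''=\Z_2$ if $\gamma\ne0$, and each factor is trivial otherwise. This group acts on
$M_p$ by automorphisms, see Section~\ref{S4}.

\begin{theorem}\label{ThB}
If $M$ is not isomorphic to $\H P^n$, $\H^n$ or $\H H^n$, then
$\dim\op{Aut}(M,g,Q)\le d_n$. For $n=2$ equality holds exactly for the two Wolf spaces
above. For $n>2$ it holds exactly for $\H^n/\Z$, with $\Z$ acting by translations, and
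for the spaces $M_p/\Gamma$, where $p\in\PP\setminus\ell$ and $\Gamma\subset Z_p$ is a
discrete subgroup.
\end{theorem}

This is \cite[Theorem~2]{KW} with a correction: the subgroups $\Gamma\not\subset Z'$
are absent from the list there (we refer to the arXiv version). For example,
$\H^n\setminus0$ with the metric $|dx|^2/|x|^2$ has the quotient
$\R\times\R P^{4n-1}$, on which $\R_+Sp(1)Sp(n)$ still acts.

The proof in \cite{KW} is the only earlier one that we know. It bounds the isotropy by
means of Mostow's theorem and tables of smallest representations, and it uses Wolf's
classification \cite{W}. It then meets a nine-dimensional space of invariant brackets,
which is treated partly by computation and partly by listing possible Levi factors,
with the help of Dynkin's results on maximal subalgebras. We keep from \cite{KW} the
reconstruction of the symmetry algebra from equivariant brackets. The classification
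results are replaced by two observations.
\begin{itemize}
\item A large irreducible subalgebra of $\sp(n,\C)=S^2\C^{2n}$ contains the square of
a highest weight vector, and hence is everything (Lemma~\ref{L2}).
\item The isotropy has a unique invariant complement in which the summands $\ImH$ and
$\H^{n-1}$ commute. In this complement the Jacobi identity is solved in a few lines,
for all the models at once (Proposition~\ref{P3}).
\end{itemize}

Several ideas have earlier sources. Lemma~\ref{L1} is the quaternionic analogue of a
theorem of Kaup \cite{K}. Looking for $-1$ in the isotropy is a classical device, used
for this problem in \cite{AHS}. The conclusion of Lemma~\ref{L2} is known from the
classification of maximal subalgebras, and the last step of its proof is a version of
the standard argument with symplectic transvections, cf.\ \cite[\S5]{D}. A change of
complement is used in \cite{KW} to identify two particular models. Kollross and Samiou
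\cite{KS} classified, by related bracket computations, the homogeneous spaces with
isotropy module $\ImH\oplus\H^{n-1}$, which occur as hypersurfaces in our models.

Apart from highest weight theory and the elements of Riemannian homogeneous and
symmetric spaces, we use the following textbook facts.
\begin{itemize}
\item[(F1)] A Ricci-flat Riemannian symmetric space is flat \cite[Ch.~7]{B}.
\item[(F2)] If $Q$ is parallel and $g$ is not Ricci-flat, then the holonomy algebra is
irreducible and contains the algebra $\sp(1)$ spanned by $I,J,IJ$ \cite[Ch.~14]{B}.
\item[(F3)] On a simply connected homogeneous Riemannian manifold, isometries and
Killing fields defined on a connected open subset extend uniquely to the whole
manifold \cite[Ch.~VI]{KN}, \cite{N}.
\end{itemize}

\section{Large symmetry and the isotropy algebra}\label{S2}

Let $V=\H^n$ be the space of columns, with the metric $\op{Re}x^*y$ and with $Q$
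spanned by the right multiplications by $\ImH$. Its group of linear automorphisms is
$K=Sp(1)Sp(n)$. The Lie algebra $\k=\q\oplus\sp(n)$, where $\q=\sp(1)=\ImH$, acts by
$(s,A)x=Ax-xs$. The group $K$ is transitive on the unit sphere, and the first basis
vector $e$ has the annihilator
 $$
\k_e=\{(s,\op{diag}(s,A)):\ s\in\sp(1),\ A\in\sp(n-1)\}\simeq\sp(1)\oplus\sp(n-1).
 $$
Thus $\dim\k_e=\dim\k-(4n-1)$, and $d_n=\dim\k+1=\dim\k_e+4n$ for $n>2$.

Let $\g\subset\sym(M,g,Q)$ be a subalgebra with $\dim\g\ge d_n$. Fix $o\in M$ and an
isomorphism $T_oM=V$. A Killing field is determined by its 1-jet, so the isotropy
algebra $\h\subset\g$ at $o$ embeds in $\k$. The 1-jet also embeds the $\h$-module $\g$
in $V\oplus\mathfrak{so}(V)$, so this module is completely reducible. Let
$H\subset K$ be the connected subgroup with Lie algebra $\h$.

\subsection{Transitivity}

\begin{lem}\label{L1}
The algebra $\g$ is transitive at every point of $M$.
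\end{lem}

\begin{proof}
Let $T\subset V$ be the space of values of $\g$ at $o$, and suppose that $T^\perp$
contains a unit vector $v$. Since $\h$ preserves $T$, we have
$\h v\subset T^\perp\cap v^\perp$. Hence
 $$
\dim\g=\dim T+\dim\h\le\dim T+(\dim T^\perp-1)+\dim\k_e=\dim\k<d_n,
 $$
a contradiction.
\end{proof}

So $M$ is locally homogeneous. Its local structure is determined by the pair $(\g,\h)$
together with the isomorphism $\g/\h=V$.

\subsection{Large subalgebras}

\begin{lem}\label{L2}
Let $\lL\subsetneq\sp(n)$ be a subalgebra with $\dim\lL\ge d_n-4n-3$. Then, up to
conjugation, either $\lL\subset\sp(1)\oplus\sp(n-1)$, or $n=2$ and $\lL=\uu(2)$.
\end{lem}

\begin{proof}
The hypothesis says that $\op{codim}\lL<4n$ and $\dim\lL>3$.

Suppose that $\lL$ commutes with a non-scalar $\H$-linear operator $A$. Passing to
$A\pm A^*$, and then squaring or rescaling, we may assume that $A$ is Hermitian, or that
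$A^*=-A$ and $A^2=-1$. So $\lL$ lies in $\sp(k)\oplus\sp(n-k)$ with $0<k\le n/2$, or in
$\uu(n)$. These have codimensions $4k(n-k)$ and $n^2+n$, which are less than $4n$ only
for $k=1$ and for $n=2$, respectively. This gives the claim.

Otherwise $E=\H^n=\C^{2n}$ is an irreducible complex $\lL$-module, by Schur's lemma.
Then $\lL$ is semisimple, and its rank is at least 2 because $\dim\lL>3$. Identify
$\sp(n)_\C$ with $S^2E$ by means of the symplectic form $\omega$, so that
$[x^2,y^2]=4\omega(x,y)\,xy$. We shall reach the contradiction $\lL_\C=S^2E$.

Let $v_\pm$ be highest and lowest weight vectors of $E$, of weights $\pm\lambda$. The
weights span the dual of the Cartan subalgebra and lie in the convex hull of the
extremal ones. Hence there is an extremal weight $\lambda_0\ne\pm\lambda$, with weight
vector $v_0$. The subspace
 $$
N=v_+E+v_-E+\C v_0^2\subset S^2E
 $$
has dimension $2n+2n-1+1=4n$, so $N\cap\lL_\C\ne0$. Both spaces are stable under the
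Cartan subalgebra, so the intersection contains a weight vector. The weights of
$v_\pm E$ lie in the closed balls of radius $|\lambda|$ centred at $\pm\lambda$. These
balls do not contain $2\lambda_0$, and they meet only at $0$, which in both summands is
the weight of $v_+v_-$ alone. Therefore each weight vector of $N$ lies in one of the
three summands, and $vy\in\lL_\C$ for some extremal vector $v$ and some $y\ne0$.

Choose a Borel subalgebra of $\lL_\C$ preserving the line $\C v$. It preserves the
nonzero space $\{y\in E: vy\in\lL_\C\}$, which must therefore contain the unique
highest weight line $\C v$. Thus $v^2\in\lL_\C$.

Finally, let $X$ be the orbit of $v$ under the connected group with Lie algebra $\lL$.
For $x,y\in X$ the algebra $\lL_\C$ contains $x^2$ and $y^2$, and hence
$\omega(x,y)\,xy$. As $X$ spans $E$, the analytic function $\omega$ on the connected
manifold $X\times X$ is not identically zero, so it is nonzero on a dense set. By
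continuity $xy\in\lL_\C$ for all $x,y\in X$, and these products span $S^2E$.
\end{proof}

\begin{prop}\label{P1}
Either $-1\in H$, or else $n>2$, $\h$ is conjugate to $\k_e$ and $\dim\g=d_n$.
\end{prop}

\begin{proof}
Every circle subgroup of $Sp(1)$ contains $-1$, so we may assume that $\h\cap\q=0$. Then
$\h$ is the graph of a homomorphism $\varphi:\lL\to\q$, where $\lL\subset\sp(n)$ has
dimension at least $d_n-4n$. This number equals $\dim(\sp(1)\oplus\sp(n-1))$ for $n>2$
and exceeds it for $n=2$. By Lemma~\ref{L2}, either $\lL=\sp(n)$, or $n>2$ and
$\lL=\sp(1)\oplus\sp(n-1)$. If $\varphi=0$, then $-1\in H$ in both cases. As $\varphi$
kills simple ideals of dimension greater than 3, the only other possibility is that it
maps the ideal $\sp(1)\subset\lL$ isomorphically onto $\q$. After conjugation this
isomorphism is the identity, and $\h=\k_e$.
\end{proof}

\subsection{The symmetric case}

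For $x,y\in\H^n$ put
 $$
\theta(x,y)=x^*y-y^*x\in\ImH,\qquad
\rho_n(x,y)=\bigl(\theta(x,y),\,xy^*-yx^*\bigr)\in\sp(1)\oplus\sp(n).
 $$
The matrices $\left(\begin{smallmatrix}s&\kappa x^*\\ x&A\end{smallmatrix}\right)$ with
$(s,A)\in\k$ and $x\in V$ form the Lie algebra
\begin{equation}\label{max}
\k\oplus V,\qquad [x,y]=\kappa\,\rho_n(x,y)\quad(x,y\in V).
\end{equation}
For $\kappa<0$, $\kappa=0$ and $\kappa>0$ it is $\sp(n+1)$, $\k\ltimes\H^n$ and
$\sp(1,n)$, the symmetry algebra of $\H P^n$, $\H^n$ and $\H H^n$ respectively.

\begin{prop}\label{P2}
If $-1\in H$, then one of the following holds.
\begin{enumerate}
\item $M$ is locally isomorphic to $\H^n$.
\item $\h=\k$, and $M$ is locally isomorphic to $\H P^n$ or $\H H^n$.
\item $n=2$, $\h=\q\oplus\uu(2)$, $\dim\g=15$, and $M$ is locally isomorphic to one of
the two Wolf spaces of Theorem~\ref{ThA}.
\end{enumerate}
\end{prop}

\begin{proof}
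Write $\g=\h\oplus V$ as a module. The element $-1\in H$ lifts to an inner automorphism
of $\g$ that equals $1$ on $\h$ and $-1$ on $V$. So $(\g,\h)$ is a symmetric pair: $M$
is locally symmetric, $Q$ is parallel, and the curvature tensor $R$ at $o$ is
$\h$-invariant and takes values in $\h$.

If $R=0$, we have (1). Otherwise (F1) and (F2) show that $\h=\q\oplus\lL$ acts
irreducibly on $V$. By Lemma~\ref{L2}, either $\lL=\sp(n)$, or $n=2$ and $\lL=\uu(2)$.
Thus $\h$ is the isotropy algebra of the two dual spaces named in (2) or in (3). Choose
the one whose scalar curvature has the sign of that of $M$, scale it so that the two
agree, and let $R'$ be its curvature tensor. The difference $R-R'$ is $\h$-invariant,
takes values in $\h$ and satisfies the Bianchi identity, so it is the curvature tensor of
a symmetric space. Its Ricci tensor is traceless, and is a multiple of the metric by
irreducibility. Hence $R=R'$ by (F1). The resulting local isometry preserves $Q$,
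because $Q$ is parallel.
\end{proof}

\section{Classification of the Sub-maximal Models}\label{S3}

In this section $n>2$ and $\h=\k_e=\s\oplus\sp(n-1)$, where $\s\simeq\ImH$ is the
diagonal $\sp(1)$. The module $V$ is the sum of three absolutely irreducible submodules,
 $$
V=\R e\oplus U\oplus W,\qquad U=\ImH,\quad W=\H^{n-1},
 $$
where $u\in U$ stands for the vector $eu$. An element $(s,A)\in\h$ acts by
$e\mapsto0$, $u\mapsto su-us$ and $w\mapsto Aw-ws$.

\subsection{The brackets}\label{S31}

\begin{prop}\label{P3}
Let $\g\supset\h$ be a Lie algebra with a given module isomorphism $\g/\h=V$. Then $\h$
has a unique invariant complement $V\subset\g$ in which $[U,W]=0$. The other brackets
of this complement are
\begin{equation}\label{br}
\begin{gathered}
{}[e,u]=a\,u,\qquad [e,w]=b\,w,\qquad [u,u']=\gamma\,(uu'-u'u),\\
[w,w']=\alpha\,\theta(w,w')-\alpha\gamma\,\rho_{n-1}(w,w')\in U\oplus\h,
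\end{gathered}
\end{equation}
where $p=(a,b,\alpha,\gamma)\in\PP$. Conversely, each $p\in\PP$ defines in this way a
Lie algebra $\g_p=\h\oplus V$.
\end{prop}

\begin{proof}
Among the five irreducible summands of $\h\oplus V$, only $U$ and $\s$ are isomorphic.
So the only freedom in an invariant complement is to add to each $u\in U$ a fixed
multiple of the corresponding element of $\s$. Since $U$ commutes with $\sp(n-1)$, it
acts on the isotypic component $W$ through $\op{End}_{\sp(n-1)}W=\H$. By
$\s$-equivariance $[u,w]=c\,wu$ for some $c\in\R$. Hence exactly one choice of the
complement gives $[U,W]=0$. With this choice, $U$ is the centralizer of $W$ in
$\s\oplus U$.

The operator $\op{ad}e$ commutes with $\h$, so $[e,w]=bw$. As $\Lambda^2U\simeq U$,
both $[e,U]$ and $[U,U]$ lie in $\s\oplus U$. They commute with $W$ by the Jacobi
identity, so they lie in $U$. This gives the first line of \eqref{br}. Next,
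 $$
\Lambda^2W\simeq\s\oplus\sp(n-1)\oplus Y,\qquad
Y_\C=S^2\C^2\otimes\Lambda_0^2\C^{2n-2},
 $$
and the irreducible module $Y$ does not occur in $\g$. Writing $\theta=\theta(w,w')$,
we get
 $$
[w,w']=\alpha\theta+\bigl(\mu\theta,\ \nu(ww'^*-w'w^*)\bigr)\in U\oplus\h,
\qquad\alpha,\mu,\nu\in\R.
 $$

For any values of the constants these brackets are equivariant, so the Jacobi identity
holds when one argument is in $\h$. It is also clear for the triples $(e,u,w)$,
$(u,u',w)$ and $(u,u',u'')$. Four types of triples remain.
\begin{itemize}
\item $(u,w,w')$: here $0=[u,[w,w']]=(\alpha\gamma+\mu)(u\theta-\theta u)$, that is,
$\mu=-\alpha\gamma$.
\item $(w,w',w'')$: the cyclic sum of $[[w,w'],w'']$ is $\nu-\mu$ times the cyclic sum
of $w\,\theta(w',w'')$. The latter equals $2wi$ for orthonormal $w,w'$ with $w^*w'=0$
and $w''=w'i$. So the condition is $\nu=\mu$.
\item $(e,u,u')$: the condition is $a\gamma=2a\gamma$, that is, $a\gamma=0$.
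\item $(e,w,w')$: the conditions are $a\alpha=2b\alpha$ and $b\mu=b\nu=0$.
\end{itemize}
The last two equations follow from the others, since
$2b\mu=-2b\alpha\gamma=-a\alpha\gamma=0$. So the Jacobi identity is equivalent to
$\mu=\nu=-\alpha\gamma$ and $p\in\PP$.
\end{proof}

\subsection{The models}\label{S32}

Let $G$ be the simply connected group with Lie algebra $\g_p$, and let $G_o$ be its
connected subgroup with Lie algebra $\h$. This subgroup is compact, because $\h$ is
compact semisimple. We define $M_p=G/G_o$, with the invariant structure $(g,Q)$ induced
from $V$. Let $F\subset G$ be the normal subgroup with Lie algebra $U$. It is the vector
group $\ImH$ if $\gamma=0$, and a direct factor $Sp(1)$ of $G$ if $\gamma\ne0$.

If $\alpha\gamma=0$, then $V$ is an ideal of $\g_p$. So $M_p$ is the simply connected
group with Lie algebra $V$, carrying a left-invariant structure. The map
$(t,f,w)\mapsto\exp(te)\,f\exp(w)$ is a $G_o$-equivariant diffeomorphism
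\begin{equation}\label{m1}
\R\times F\times W\simeq M_p,
\end{equation}
where $G_o$ acts on $F$ by conjugation with unit quaternions. Rescaling $\R e\oplus U$
and $W$ normalizes the nonzero brackets to those of $\Hh_1^\pm,\dots,\Hh_5^\beta$ in
\cite[\S3.2]{KW}, and turns our metric into one of the metrics $g_{c_1,c_2}$ used there.
(The signs in the labels $\Hh_1^\pm$ and $\Hh_5^\beta$ depend on the sign of the
identification $U=\ImH$. Table~\ref{T} puts $\H H^n$ in $\Hh_1^-$, as in \cite{KW}.)

If $\alpha\gamma\ne0$, then $a=b=0$, so $e$ is central and
$\g_p=\R\oplus\sp(1)\oplus\g'$, where $\g'\simeq(\h\oplus U\oplus W)/U$. By
\eqref{max} in dimension $n-1$, the algebra $\g'$ is $\sp(n)$ for $\alpha\gamma>0$ and
$\sp(1,n-1)$ for $\alpha\gamma<0$. Since $\s$ acts nontrivially on $U$, the isotropy
consists of the elements $(0,s,\op{diag}(s,A))$. Therefore
\begin{equation}\label{m2}
M_p\simeq\R\times\{x\in\H^n:\ |x_1|^2\pm(|x_2|^2+\dots+|x_n|^2)=1\},
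\end{equation}
where $\pm$ is the sign of $\alpha\gamma$ and $F$ acts by right scalar multiplication.
This is the tautological quaternionic line bundle over $\H P^{n-1}$ or $\H H^{n-1}$
without its zero section, denoted by $Q_{\H P^{n-1}}$ or $Q_{\H H^{n-1}}$ in \cite{KW}.

\subsection{Symmetry and equivalence of the models}\label{S33}

\begin{prop}\label{P4}
We have $M_0=\H^n$, and $M_p\simeq\H H^n$ for $p\in\ell\setminus\{0\}$. If
$p\notin\ell$, then $\sym(M_p)=\g_p$, and $M_{p'}$ is locally isomorphic to $M_p$ if and
only if $p'=\pm p$.
\end{prop}

\begin{proof}
Suppose that $\sym(M_p)\ne\g_p$. By Propositions~\ref{P1} and~\ref{P2}, $\g_p$ then
embeds in one of the algebras \eqref{max}, compatibly with the identifications of
$T_oM_p$ with $V$. Write the image of $x\in V\subset\g_p$ as $x+A_x$, with $A_x\in\k$.
The $\h$-module $\k\simeq\h\oplus U\oplus W$ has no trivial summand, so $A_e=0$. Let
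$x\in U$ and $c=a$, or $x\in W$ and $c=b$. The relation $[e,x+A_x]=c\,(x+A_x)$ splits as
 $$
A_xe=-c\,x,\qquad c\,A_x=\kappa\,\rho_n(e,x).
 $$
Since $\rho_n(e,x)e$ equals $-4x$ on $U$ and $-x$ on $W$, we obtain $a^2=4\kappa$ and
$b^2=\kappa$.

If $\kappa=0$, then every $A_x$ lies in $\h$. So $\g_p$ is $\h\ltimes\H^n$ and $p=0$. If
$\kappa\ne0$, then $b\ne0$ and $A_w=b\,\rho_n(e,w)$. The $V$-component of
$[w+A_w,w'+A_{w'}]$ is $A_ww'-A_{w'}w=b\,e\,\theta(w,w')$, so $\alpha=b\ne0$. The
equations of $\PP$ now give $p=b\,(2,1,1,0)$. Thus $p\in\ell$ in both cases.

The stabilizer of the vector $e$ in $K$ is connected, so the normalizer of $\h$ in $K$,
which preserves the line $\R e$, is $\pm H$. The group $H$ preserves the brackets
\eqref{br}, while $-1$ changes $p$ to $-p$. As the complement in Proposition~\ref{P3} is
unique, the pair $(\g_p,\h)$ with its structure on $\g_p/\h$ determines $p$ exactly up to
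sign. This proves the statement on equivalence.

Finally, $M_0=\H^n$ is clear. For each $\kappa>0$ the minimal parabolic subgroup of
$Sp(1,n)$ acts transitively on $\H H^n$ with isotropy algebra $\k_e$. By
Proposition~\ref{P3} this space is some $M_p$, and the computation above gives
$p=\pm\sqrt\kappa\,(2,1,1,0)$.
\end{proof}

\section{Monodromy and Automorphism Groups}\label{S4}

Let $\g=\sym(M,g,Q)$ have dimension at least $d_n$. By Propositions~\ref{P1}--\ref{P3},
$M$ is locally isomorphic to a simply connected homogeneous space $\hat M$. If
$-1\in H$, this is one of the symmetric spaces of Proposition~\ref{P2}. Otherwise
$\hat M=M_p$ and $\g=\g_p$.

The extensions in (F3) preserve $Q$ if the local maps and fields do, by analyticity. So
the local isomorphism continues to a developing map $\tilde M\to\hat M$ of the universal
cover, with a monodromy group $\Gamma\subset\op{Aut}(\hat M)$, and
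\begin{equation}\label{mon}
\g=\sym(\hat M)^\Gamma.
\end{equation}
In particular, $\Gamma$ lies in the centralizer $Z\subset\op{Aut}(\hat M)$ of the
transitive group generated by $\g$.

\begin{lem}\label{L3}
If $-1\in H$, then $Z$ is trivial. If $\hat M=M_p$ and $\g=\g_p$, then $Z\simeq Z_p$.
\end{lem}

\begin{proof}
An element $z\in Z$ is determined by the point $z(o)$, and this point is fixed by the
stabilizer of $o$.

Let $-1\in H$. In the flat and noncompact cases, $o$ is the only fixed point of the
geodesic symmetry. In $\H P^n$ it is the only fixed point of $K$. In the Grassmannian of
planes in $\C^4$ the stabilizer of $o=P$ fixes only $P$ and $P^\perp$. But $Q$ is given
by $\su(P)$ at $P$ and by $\su(P^\perp)$ at $P^\perp$, so an automorphism commuting with
$SU(4)$ cannot send $P$ to $P^\perp$. Hence $z=1$ in all these cases.

By \eqref{m1} and \eqref{m2}, the fixed points of $G_o$ in $M_p$ are the points
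$\exp(te)\,\varepsilon\cdot o$. Here $t\in\R$, and $\varepsilon=1$ if $\gamma=0$, while
$\varepsilon=\pm1\in F=Sp(1)$ if $\gamma\ne0$. The $G$-equivariant map sending $o$ to
such a point is the right translation by $\exp(te)\,\varepsilon$. It is an automorphism
if and only if $\op{Ad}(\exp(te)\,\varepsilon)$ acts on $V$ as an element of $K$. Since
$\varepsilon$ is central in $G$, this operator multiplies $\R e$, $U$ and $W$ by $1$,
$\exp(ta)$ and $\exp(tb)$. So the condition is $ta=tb=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Suppose that $d_n\le\dim\g<D_n$. If $-1\in H$, then $\g=\sym(\hat M)$ by \eqref{mon}
and Lemma~\ref{L3}. This excludes cases (1) and (2) of Proposition~\ref{P2}, so $n=2$,
$\dim\g=15$ and $\hat M$ is one of the two Wolf spaces.

Otherwise $n>2$, $\dim\g=d_n$ and $\hat M=M_p$. If $p\in\ell$, then
$\dim\sym(M_p)=D_n$, so $\Gamma$ is nontrivial by \eqref{mon}. Then $M$ is not simply
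connected, and $Z_p$ is nontrivial, which on $\ell$ happens only for $p=0$.

The last assertions for $n>2$ are in Proposition~\ref{P4}. The two Wolf spaces have the
15-dimensional algebras of symmetries $\su(4)$ and $\su(2,2)$. There are no further
symmetries by Propositions~\ref{P1} and~\ref{P2}, as their holonomy algebra
$\q\oplus\uu(2)$ is neither $0$ nor $\k$. Their scalar curvatures have opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Let $\dim\op{Aut}(M,g,Q)\ge d_n$. By Lemma~\ref{L1} all orbits of this group are open,
so $M$ is homogeneous and hence complete. Then all Killing fields are complete, and
$\g=\sym(M,g,Q)$ is the Lie algebra of $\op{Aut}(M,g,Q)$. Moreover, the developing map
is a covering, and so an isomorphism. Thus $M=\hat M/\Gamma$ with $\Gamma\subset Z$
discrete.

If $-1\in H$, then $M=\hat M$ is $\H P^n$, $\H^n$, $\H H^n$ or one of the two Wolf
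spaces. Otherwise $\dim\g=d_n$ and $M=M_p/\Gamma$ with $\Gamma\subset Z_p$. If
$p\in\ell$, then as before $p=0$ and $\Gamma$ is nontrivial, so $M=\H^n/\Z$.

Conversely, a discrete subgroup $\Gamma\subset Z_p$ acts freely and properly on $M_p$
by right translations. The action of $G$ descends to the quotient, so
$\dim\op{Aut}(M_p/\Gamma)\ge d_n$. By the first part, equality holds unless the quotient
is $\H P^n$, $\H^n$ or $\H H^n$. This is not so for $\H^n/\Z$, nor for $p\notin\ell$ by
Proposition~\ref{P4}. The Wolf spaces are complete, so their automorphism groups have
dimension 15 by Theorem~\ref{ThA}.
\end{proof}

\begin{rk}\rm
The moduli space of simply connected complete submaximal structures for $n>2$ is
therefore $(\PP\setminus\ell)/\{\pm1\}$. A homothety rescales $p$. So the homothety
classes form a quadrilateral in $\R P^3$ with the one point $\H H^n$ removed. Its
vertices are $\Hh_2$, $\Hh_3^1$, $\Hh_4$ and $\Hh_5^0$.
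\end{rk}

\end{document}
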